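\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tw}{Twists}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Folding spheres in the doubled handlebody of a locally finite graph}
\author{Claude}
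\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Udall proved that the mapping class group of the doubled handlebody $M_\Gamma$ of a locally finite graph $\Gamma$ is a topologically split extension of $\Map(\Gamma)$ by a compact group of sphere twists, and that $\Map(\Gamma)$ acts faithfully on the sphere complex of $M_\Gamma$ apart from a few sporadic cases. We give a short proof. A proper homotopy equivalence is realized by a diffeomorphism through two rounds of Stallings folds performed on spheres. No classification theorem, generating set or finite type case is needed. We also show that the graph of rank one with two ends must be added to the sporadic list.
\end{abstract}

\section{Introduction}

Algom-Kfir--Bestvina \cite{AB} introduced the group $\Map(\Gamma)$ of proper homotopy classes of proper homotopy equivalences of a locally finite graph $\Gamma$. It equals $\mathrm{Out}(F_n)$ when $\Gamma$ is finite of rank $n$, and for infinite graphs it is a counterpart of the big mapping class groups of surfaces.

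Following Whitehead, Laudenbach and Hatcher \cite{Hat}, one can study these groups through a $3$-manifold. The \emph{doubled handlebody} $M_\Gamma$ is the double of a regular neighborhood of $\Gamma$ in $\R^3$, and $\Map(M_\Gamma)$ is its group of isotopy classes of orientation preserving diffeomorphisms. This group acts on the \emph{sphere complex} $\Sph(M_\Gamma)$. The vertices of the complex are the isotopy classes of embedded spheres bounding neither a ball nor a once punctured ball, and its simplices record disjointness. Our purpose is to give a simpler proof of the main theorem of Udall \cite{U}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected locally finite graph.
\begin{enumerate}
\item There are continuous homomorphisms forming an exact sequence
\[1\to\Tw(M_\Gamma)\to\Map(M_\Gamma)\xrightarrow{\ \Psi\ }\Map(\Gamma)\to1.\]
If $\Gamma$ is not sporadic, the mapping classes acting trivially on $\Sph(M_\Gamma)$ are exactly those in $\Tw(M_\Gamma)$. Hence $\Map(\Gamma)$ acts faithfully on $\Sph(M_\Gamma)$.
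\item The sequence has a continuous splitting, and $\Map(M_\Gamma)$ is isomorphic as a topological group to $\Tw(M_\Gamma)\rtimes\Map(\Gamma)$.
\end{enumerate}
\end{theorem}

In this statement $\Tw(M_\Gamma)$ is generated by the simultaneous twists about sphere systems. A \emph{sphere system} is a locally finite, possibly infinite, family of disjoint spheres representing distinct vertices of $\Sph(M_\Gamma)$. Writing $E(\Gamma)$ for the space of ends, we call $\Gamma$ \emph{sporadic} if
\[2\rk(\Gamma)+|E(\Gamma)|\le4.\]
This is the list in \cite{U} with one addition, rank $1$ with two ends. The addition is forced: Example~\ref{ex:12} shows that the faithfulness assertion is false in that case. Everything else in \cite[Theorem 1.1]{U} is proved here.

For compact $\Gamma$ the exact sequence goes back to Laudenbach \cite{L73,L74} and the splitting to Brendle--Broaddus--Putman \cite{BBP}. Hatcher--Vogtmann \cite{HV} obtained the sequence for finite rank and finitely many ends. As far as we know, Udall's is the only earlier proof of the general case. The later papers \cite{HKRSU} and \cite{RA} take his theorem as input.

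Our argument also recovers his description of the kernel \cite[Theorem 1.2]{U}.

\begin{theorem}\label{thm:twists}
As a topological group, $\Tw(M_\Gamma)\cong\prod_{j=1}^{\rk(\Gamma)}\Z/2$. The factors are generated by the twists about the spheres of a sphere system with simply connected complement.
\end{theorem}

The main simplification concerns the surjectivity and openness of $\Psi$. In \cite{U} these rest on a version of Richards' classification for doubled handlebodies, the structure theorem of Domat--Hoganson--Kwak for pure mapping class groups \cite{DHK}, the finite type theorem of \cite{HV}, and a limiting argument. Proposition~\ref{prop:fold} replaces all four. Folding two edges corresponds to tubing two spheres together, and the proper homotopy inverse lets us arrange the infinitely many folds in two rounds, each taking place in non-overlapping compact sets.

The other steps become shorter as well. We identify both kernels in Theorem~\ref{thm:main}(1) through one condition, that a lift fixes every end of the universal cover. This removes the separate treatment of rank one graphs. Continuity is checked directly in the compact open topology, without Borel--Moore homology, local contractibility of homeomorphism groups, or a comparison of diffeomorphisms with homeomorphisms. Two substantial theorems are quoted, both classical and both also used in \cite{U}: Laudenbach's theorem that homotopic spheres are isotopic, which we need only for a single sphere, and Cerf's theorem on diffeomorphisms of $S^3$.

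Several ideas are borrowed. Folds are due to Stallings \cite{S83}, and their realization by tubes is familiar in the compact case, where it is close to his binding tie argument \cite{S65}. Working in alternating annular regions and using straight line homotopies are standard devices, and both appear in \cite{AB}. Detecting spheres by ends of the universal cover comes from \cite[Theorem 2.4]{BBP} and \cite[Lemma 4.2]{U}. The map $\Psi$ and the infinite concatenation of isotopies in Lemma~\ref{lem:kernel} are Udall's. Passing to the dual graph of a pants decomposition, as in Lemma~\ref{lem:faithful}, is a method of \cite{BDR,HKRSU}. As in \cite{U}, the splitting comes from the crossed homomorphism of \cite{BBP}.

\medskip
\noindent\textbf{Outline}: Section~\ref{sec:back} fixes notation and states the quoted results. In Section~\ref{sec:mcg} we define $\Psi$ and show that it is continuous, surjective and open. Section~\ref{sec:ses} proves Theorem~\ref{thm:main}(1). Section~\ref{sec:split} proves Theorems~\ref{thm:twists} and~\ref{thm:main}(2).

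\section{Background}\label{sec:back}

Graphs are connected and locally finite, with edges of length one. We assume there is at least one edge, since a point can be replaced by a segment. Three-manifolds are smooth and oriented, diffeomorphisms preserve orientation, and isotopies are smooth. The symbol $\simeq$ denotes proper homotopy. Properly homotopic maps induce the same map on ends.

\subsection{Decompositions and dual graphs}

A \emph{holed sphere} is $S^3$ with the interiors of finitely many disjoint smooth balls removed. A \emph{decomposition} of a connected $3$-manifold without boundary is a locally finite family of disjoint spheres cutting it into holed spheres, called \emph{pieces}. The \emph{dual graph} has a vertex $v$ for each piece $P_v$ and an edge $e$ for each sphere $S_e$. The manifold $M=M_\Gamma$ has a decomposition with dual graph $\Gamma$, obtained by doubling the discs transverse to the edges.

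\begin{fact}\label{fact:iso}
An isomorphism between the dual graphs of two decomposed manifolds is induced by a diffeomorphism. If such a diffeomorphism is already given on a union of pieces, it can be kept there.
\end{fact}

Indeed, define it first near the spheres. Then extend over each piece, using the disc theorem and the connectedness of $\Diff^+(S^2)$.

Let $m_e$ be the midpoint of $e$, and let the star $\st(v)$ be the union of the half-edges at $v$. There are proper maps $i\colon\Gamma\to M$ and $r\colon M\to\Gamma$ with
\[ri=\id,\qquad i(\st(v))\subset P_v,\qquad r(P_v)=\st(v),\qquad r^{-1}(m_e)=S_e.\]
They induce inverse isomorphisms of fundamental groups. The universal cover $\wt M$ has a decomposition dual to the tree $\wt\Gamma$, and the corresponding equivariant lifts $\tilde\imath$ and $\tilde r$ identify $E(\wt M)$ with $E(\wt\Gamma)$. Subdividing $\Gamma$ amounts to adding parallel copies of spheres. It changes neither $M$ nor the proper homotopy classes of $i$ and $r$.

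\subsection{Spheres and sphere twists}

\begin{theorem}[Laudenbach \cite{L73}, {\cite[Lemma V.4.2]{L74}}]\label{thm:laud}
Let $N$ be $S^3$ or a finite connected sum of copies of $S^2\times S^1$, with finitely many disjoint closed balls removed. Two homotopic embeddings $S^2\to N$ whose images do not bound balls differ by a compactly supported ambient isotopy.
\end{theorem}

A homotopy of spheres has compact image. So the same holds in $M$, and in each component of the complement of finitely many $S_e$.

The \emph{twist} about a sphere with collar $S^2\times[0,1]$ is the map $(x,t)\mapsto(\ell(t)x,t)$, extended by the identity, where the loop $\ell$ in $\mathrm{SO}(3)$ makes one full turn about an axis. Its square is isotopic to the identity within the collar. Part (a) of the next lemma is a standard consequence of Cerf's theorem \cite{C} that $\Diff^+(S^3)$ is connected; see \cite[Lemma 2.5]{BBP}. For (b), place the holes along an axis and rotate \cite[pp.~214--215]{HW}.

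\begin{lemma}\label{lem:cerf}
Let $P$ be a holed sphere. Up to isotopy rel $\partial P$,
\begin{enumerate}[label=(\alph*)]
\item every diffeomorphism of $P$ fixing $\partial P$ pointwise is a product of twists about boundary parallel spheres;
\item the product of one such twist for each boundary component is the identity.
\end{enumerate}
\end{lemma}

An embedding of $S^2$ in a simply connected $3$-manifold separates it, and the orientations single out a positive side.

\begin{lemma}\label{lem:ends}
Let $W$ be a simply connected $3$-manifold without boundary. Two embeddings $S^2\to W$ whose positive sides contain the same ends are homotopic.
\end{lemma}

\begin{proof}
We have $[S^2,W]=H_2(W)=H^1_c(W)$ by the Hurewicz theorem and Poincar\'e duality. An embedded sphere corresponds to the coboundary of the indicator function of its positive side. By hypothesis the two indicator functions agree outside a compact set.
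\end{proof}

\section{Mapping class groups}\label{sec:mcg}

We give $\Diff^+(M)$ the compact open topology and $\Map(M)$ the quotient topology. For a finite subgraph $K\subset\Gamma$, let $M_K$ be the union of the pieces $P_v$ with $v\in K$. Every neighborhood of the identity in $\Diff^+(M)$ contains the pointwise stabilizer of some $M_K$.

As in \cite{U}, we use the group topology on $\Map(\Gamma)$ from \cite[Section 4]{AB}, which has the following subgroups $\V_K$ as a basis at the identity. A class lies in $\V_K$ if it has a representative, a proper homotopy inverse, and proper homotopies from both composites to the identity, all of which fix $K$ pointwise and preserve each complementary component of $K$.

\subsection{The homomorphism}

\begin{lemma}\label{lem:line}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $u\colon M\to\Gamma$ is proper, then $uir\simeq u$ by a homotopy that is stationary on $i(\Gamma)$ and maps each piece $P$ into $u(P)$ at all times.
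\item If $f\in\Diff^+(M)$ is supported in a locally finite union of disjoint embedded holed spheres, then $rf\simeq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), put $h=ir$ and let $P$ range over the pieces. In (b), put $h=f$ and $u=r$, and let $P$ range over the given holed spheres. In both cases $h$ has a lift $\tilde h$ that commutes with the deck group, maps each lift $\wt P$ into itself, and fixes all other points. Join $\tilde u\tilde h(x)$ to $\tilde u(x)$ by the constant speed geodesic in $\wt\Gamma$. This homotopy descends to $M$. It keeps $\wt P$ in $\tilde u(\wt P)$, since connected subsets of a tree are convex. The compact sets $u(P)$ form a locally finite family, so the homotopy on $M$ is proper. In (a) it is stationary on $i(\Gamma)$ because $\tilde h\tilde\imath=\tilde\imath$.
\end{proof}

\begin{proposition}\label{prop:psi}
The formula $\Psi[f]=[rfi]$ defines a continuous homomorphism $\Map(M)\to\Map(\Gamma)$ whose kernel contains $\Tw(M)$.
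\end{proposition}

\begin{proof}
An isotopy is a proper homotopy. Lemma~\ref{lem:line}(a) with $u=rf$ gives $(rfi)(rgi)\simeq rfgi$. So $rfi$ has proper homotopy inverse $rf^{-1}i$, and $\Psi$ is a well defined homomorphism. It kills $\Tw(M)$ by Lemma~\ref{lem:line}(b).

Fix a nonempty finite subgraph $K$. If $f$ is the identity on $M_K$, it preserves each component of $M\setminus M_K$. The maps $rf^{\pm1}i$ and the homotopies just used then fix $r(M_K)\supset K$ and preserve the closure of each component of $\Gamma\setminus r(M_K)$. Thus $\Psi[f]\in\V_K$.

Now choose disjoint open collars of the finitely many spheres $S_e\subset M_K$. If $f$ is close enough to the identity, each $f|_{S_e}$ is homotopic to the inclusion within its collar. By Theorem~\ref{thm:laud} in the collars and uniqueness of tubular neighborhoods, we can isotope $f$ to be the identity near these spheres. Then $f=f_1f_2$, where $f_1$ is supported in the interiors of the pieces of $M_K$ and $f_2$ is the identity on $M_K$. Lemma~\ref{lem:line}(b) gives $\Psi[f]=\Psi[f_2]\in\V_K$. Hence $\Psi$ is continuous.
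\end{proof}

\subsection{Folding spheres}

\begin{proposition}\label{prop:fold}
For every proper homotopy equivalence of graphs $\phi\colon\Gamma\to\Delta$, there is a diffeomorphism $f\colon M_\Gamma\to M_\Delta$ with $rfi\simeq\phi$.
\end{proposition}

\begin{proof}
Subdivide $\Delta$ so that no edge is a loop. After a proper homotopy, $\phi$ takes vertices to vertices and edges to nonconstant edge paths, with backtracking allowed. Its image carries $\pi_1(\Delta)$ and every end, so the rest of $\Delta$ consists of finite trees, each attached at one vertex. Insert a tour of each such tree into an edge path through that vertex, and subdivide $\Gamma$. Now $\phi$ is a surjective \emph{morphism}, meaning that it maps each edge isometrically to an edge.

A \emph{labelling} of $M=M_\Gamma$ consists of a decomposition, a morphism $\lambda$ from its dual graph onto $\Delta$ that induces an isomorphism on $\pi_1$, and a proper map $u\colon M\to\Delta$ such that
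\begin{equation}\label{eq:label}
u(S_e)=\{m_{\lambda(e)}\}\quad\text{and}\quad u(P_v)\subset\st(\lambda(v))\qquad\text{for all $e$ and $v$.}
\end{equation}
Since $u$ is proper, $\lambda$ is finite-to-one. We start with $\lambda=\phi$ and $u=\phi r$. We will make $\lambda$ an isomorphism, changing $u$ only by proper homotopy. This suffices. Indeed, the diffeomorphism $f$ from Fact~\ref{fact:iso} is then such that $rf$ also satisfies \eqref{eq:label}. Stars are contractible, so $rf\simeq u\simeq\phi r$, and $rfi\simeq\phi$.

\smallskip\noindent\emph{One fold.}
Suppose distinct edges $e_1,e_2$ at a vertex $v$ map to the same edge $a$. Their other endpoints $w_1,w_2$ differ from $v$ because $a$ is not a loop, and from each other because $\lambda$ is injective on $\pi_1$. Tube together parallel copies of $S_{e_1}$ and $S_{e_2}$ inside $P_v$. This gives a sphere $S$ which, with $S_{e_1}$ and $S_{e_2}$, bounds a three-holed sphere $Q\subset P_v$. Since $\st(\lambda(v))$ is contractible, we can homotope $u$ on $P_v$, rel boundary and within this star, until $u(Q)=\{m_a\}$.

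Now replace $S_{e_1}$ and $S_{e_2}$ by $S$. The new pieces $\overline{P_v\setminus Q}$ and $P_{w_1}\cup Q\cup P_{w_2}$ are holed spheres. The new dual graph is the quotient of the old one identifying $e_1$ with $e_2$. The quotient map is a homotopy equivalence through which $\lambda$ factors, so we again have a labelling. We call this a \emph{fold over $a$}. It affects only pieces lying over the endpoints of $a$.

\smallskip\noindent\emph{Folding over a subgraph.}
Let $A\subset\Delta$ be a finite subgraph. A fold over an edge of $A$ lowers the number of edges in $\lambda^{-1}(A)$. So after finitely many such folds, $\lambda$ restricts to an immersion of $\lambda^{-1}(A)$. The process takes place in the union of the pieces over the vertices of $A$, and $u$ maps this compact set into the stars of those vertices throughout. For disjoint subgraphs these compact sets have disjoint interiors. We can therefore fold over any subgraph \emph{whose components are finite}, treating all components at once. The result is a labelling, and $u$ changes by a proper homotopy.

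\smallskip\noindent\emph{Choice of subgraphs.}
Let $\psi$ be a proper homotopy inverse of $\phi$, and let $\eta_x$ be the track of $x\in\Gamma$ under a proper homotopy from $\id$ to $\psi\phi$. For an edge $a$ of $\Delta$, let $D(a)$ be the smallest subgraph containing the paths $\phi(\eta_x)$ with $x\in\phi^{-1}(m_a)$. By properness, the $D(a)$ form a locally finite family of finite subgraphs. We claim:
\begin{itemize}
\item[$(*)$] any $x,y\in\phi^{-1}(m_a)$ are joined by a path $\gamma$ such that $\phi(\gamma)$ is a null-homotopic loop in $D(a)$.
\end{itemize}
Take $\gamma=\eta_x\bar\eta_y$. The loop $\psi\phi(\gamma)$ is homotopic to $\bar\eta_x\gamma\eta_y$, which is trivial. As $\psi$ is injective on $\pi_1$, the claim follows.

Fix a vertex of $\Delta$, and let $C_n$ be the finite set of edges joining a vertex at distance $n$ from it to one at distance $n+1$. The finite subgraphs $D_n=\bigcup_{a\in C_n}D(a)$ leave every compact set. So there is an infinite set $J\subset\N$ such that the $D_n$ with $n\in J$ are pairwise disjoint. Put $C=\bigcup_{n\in J}C_n$.

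\smallskip\noindent\emph{The two rounds.}
First fold over $\bigcup_{n\in J}D_n$. Let $a\in C$, and take a path $\gamma$ as in $(*)$. Its image in the folded graph tightens to a reduced path in $\lambda^{-1}(D(a))$. There $\lambda$ is an immersion, so it sends this path to a reduced null-homotopic loop. The path is therefore constant, and $x$ and $y$ have been identified. Thus each edge of $C$ now has exactly one preimage.

Next fold over the subgraph obtained from $\Delta$ by deleting the open edges of $C$. Its components are finite because $J$ is infinite. Afterwards no fold is possible over any edge, so $\lambda$ is an immersion.

Finally, $\lambda$ is surjective on $\pi_1$, so two points with the same image are joined by a reduced path with null-homotopic image. As before, this path is constant. Hence $\lambda$ is injective, and so it is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:open}
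The homomorphism $\Psi$ is surjective and open.
\end{corollary}

\begin{proof}
Surjectivity is the case $\Delta=\Gamma$. For openness, we may assume that no edge of $\Gamma$ is a loop. Given a finite subgraph $L$, let $K$ be a finite subgraph containing every edge that meets $L$. It suffices to show that each element of $\V_K$ is the image of a diffeomorphism fixing $M_L$ pointwise.

Such an element has a representative $\phi$ that is the identity on $K$ and maps $\overline{\Gamma\setminus K}$ into itself. The adjustments at the start of the previous proof can be made within $\overline{\Gamma\setminus K}$. Each edge of $K$ then has only one preimage, so no fold is made over it. The pieces of $M_L$ are therefore never affected, and by Fact~\ref{fact:iso} we can take $f$ to be the identity on them.
\end{proof}

\section{Short exact sequence}\label{sec:ses}

Put $H=H^1(\Gamma;\Z/2)=\Hom(\pi_1(M),\Z/2)$, with the topology of pointwise convergence. Fix a maximal tree in $\Gamma$. Every class in $H$ has a unique representative cochain vanishing on this tree, which identifies $H$ with $\prod_{j=1}^{\rk(\Gamma)}\Z/2$. The spheres dual to the edges outside the tree are nonseparating and pairwise non-isotopic, since each is crossed once by a loop missing the others. So they form a sphere system, and its complement is simply connected.

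For a cochain $c\in C^1(\Gamma;\Z/2)$, let $T(c)\in\Map(M)$ be the simultaneous twist about the spheres $S_e$ with $c(e)=1$.

\begin{lemma}\label{lem:T}
The map $T$ induces a continuous homomorphism $T\colon H\to\Tw(M)$.
\end{lemma}

\begin{proof}
It is a homomorphism on cochains, because the square of a twist is trivial within its collar. For a $0$-cochain $b$, the class $T(\delta b)$ is represented by performing all the boundary twists in every piece $P_v$ with $b(v)=1$. This is trivial by Lemma~\ref{lem:cerf}(b), applied in all these pieces at once. So $T$ descends to $H$, and the representatives above show that its image lies in $\Tw(M)$. If $c$ vanishes on the edges meeting a finite subgraph $K$, then $T(c)$ has a representative fixing $M_K$ pointwise. This gives continuity.
\end{proof}

Call $f\in\Diff^+(M)$ \emph{end-trivial} if some lift $\tilde f$ fixes every end of $\wt M$. This depends only on the isotopy class of $f$.

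\begin{lemma}\label{lem:lift}
If $\Psi[f]=1$, then $f$ is end-trivial.
\end{lemma}

\begin{proof}
Lift a proper homotopy from $\id$ to $rfi$ to a homotopy starting at the identity of $\wt\Gamma$. It ends at $\tilde r\tilde f\tilde\imath$ for some lift $\tilde f$. The points whose tracks meet a given compact set lie over a compact subset of $\Gamma$. By equivariance their tracks have uniformly bounded diameter, so these points form a bounded set. Thus the lifted homotopy is proper. Hence $\tilde r\tilde f\tilde\imath$ fixes every end, and so does $\tilde f$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $f$ is end-trivial, then $[f]\in T(H)$.
\end{lemma}

\begin{proof}
If $\Gamma$ is a tree with at most one end, then $M$ is $S^3$ or $\R^3$, and $\Map(M)$ is trivial by Cerf's theorem or by linearization. Otherwise $\Gamma$ consists of a subgraph with no vertices of valence less than two, together with finite trees attached to it. Discard the spheres dual to the edges of these trees. If what remains is a circle, keep only one sphere. List the spheres of the resulting decomposition as $S_1,S_2,\dots$.

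Each lift of each $S_j$ has ends of $\wt M$ on both sides. Two edges of the dual tree give the same partition of the ends only if every vertex between them has valence two. So, except in the circle case, distinct lifts of one $S_j$ give distinct partitions.

Suppose that $f$ has been isotoped to fix $S_1,\dots,S_{k-1}$ pointwise. Let $N$ be the component of $M\setminus(S_1\cup\dots\cup S_{k-1})$ containing $S_k$. Let $\wt N$ be a component of its preimage in $\wt M$, which is simply connected. For $j<k$, the lift $\tilde f$ fixing all ends takes each lift of $S_j$ to a lift of $S_j$ with the same partition. It therefore preserves that lift and each of its sides. (In the circle case $k=1$ and there is nothing to check.) Hence $\tilde f$ preserves $\wt N$. It fixes every end of $\wt N$, since each is either an end of $\wt M$ or corresponds to a sphere in the frontier of $\wt N$.

By Lemma~\ref{lem:ends} in $\wt N$, the map $f|_{S_k}$ is homotopic in $N$ to the inclusion. By Theorem~\ref{thm:laud}, an isotopy supported in $N$ makes $f$ fix $S_k$ pointwise.

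Run the $k$th isotopy during the time interval $[1-2^{1-k},1-2^{-k}]$. Once the boundary spheres of a piece have been treated, $f$ preserves that piece and never changes on it again. So these isotopies combine to an isotopy of $M$. It ends at a diffeomorphism that preserves every piece and fixes every $S_k$ pointwise, and we may take this to be the identity near the spheres. Now apply Lemma~\ref{lem:cerf}(a) in all the pieces at once.
\end{proof}

\begin{lemma}\label{lem:faithful}
If $\Gamma$ is not sporadic and $f$ acts trivially on $\Sph(M)$, then $f$ is end-trivial.
\end{lemma}

\begin{proof}
Discard the spheres $S_e$ that bound balls, keep one from each parallel family, and add spheres until $M$ is cut into three-holed spheres and once punctured balls. The dual graph $\Lambda$ has a trivalent vertex for each three-holed sphere and a half-infinite edge, or \emph{leg}, for each punctured ball. It has $2\rk(\Gamma)+|E(\Gamma)|-2\ge3$ vertices.

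Distinct edges of $\wt\Lambda$ give distinct partitions of $X=E(\wt M)$. The legs give exactly the partitions cutting off one isolated point, so any lift $\tilde f$ permutes these. A finite edge has at least two ends on each side, so its sphere is a vertex of $\Sph(M)$, and $\tilde f$ preserves the deck orbit of its partition. The vertices of $\wt\Lambda$ correspond to the ways of dividing $X$ into three sets, each of which is one side of an edge partition. It follows that $\tilde f$ acts on $X$ as an automorphism of $\wt\Lambda$. This automorphism normalizes the deck group, so it descends to an automorphism $\theta$ of $\Lambda$ preserving every finite edge. It suffices to show that $\theta=\id$.

Some vertex of $\Lambda$ is adjacent to two other vertices. That vertex is fixed by $\theta$, and by connectedness so is every vertex. Hence $\theta$ fixes pointwise each edge joining distinct vertices. Suppose $\theta\ne\id$. Then $\theta$ exchanges two half-edges at some vertex $w$, and the third belongs to an edge $e$ joining $w$ to its only neighbor $v\neq w$. There are at least three vertices, so $v$ is adjacent to a third one. Thus $\theta$ fixes all three half-edges at $v$.

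Choose $\tilde f$ to fix a lift of $e$. Let $A,B\subset X$ be the end sets of the other two branches at its endpoint over $v$, and let $C,D$ be those at its endpoint over $w$. Then $\tilde f$ preserves $A$ and $B$, and exchanges $C$ and $D$. Gluing $P_v$ to $P_w$ along $S_e$ gives a four-holed sphere whose interior embeds in $M$. It contains a sphere $S$ with a lift separating $A\cup C$ from $B\cup D$. This sphere is a vertex of $\Sph(M)$, so $f(S)$ is isotopic to $S$. Some lift of $S$ therefore separates $A\cup D$ from $B\cup C$. These two partitions cross, which is impossible because two lifts of $S$ are equal or disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Proposition~\ref{prop:psi} and Lemmas~\ref{lem:T}, \ref{lem:lift} and~\ref{lem:kernel} give
\begin{equation}\label{eq:chain}
T(H)\subset\Tw(M)\subset\ker\Psi\subset\{[f]: f\text{ is end-trivial}\}\subset T(H),
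\end{equation}
so these groups coincide. The map $\Psi$ is continuous by Proposition~\ref{prop:psi} and surjective by Corollary~\ref{cor:open}, which gives the exact sequence. An end-trivial diffeomorphism fixes every vertex of $\Sph(M)$, by Lemma~\ref{lem:ends} in $\wt M$ and Theorem~\ref{thm:laud}. For non-sporadic $\Gamma$, the converse is Lemma~\ref{lem:faithful}.
\end{proof}

It remains to justify the extra sporadic case.

\begin{example}\label{ex:12}
Let $\Gamma$ have rank $1$ and two ends. Then $M$ is $\R/\Z\times S^2$ with the points $p=(\frac14,z)$ and $q=(-\frac14,z)$ removed. Put $f(t,x)=(-t,\rho x)$, where $\rho$ is a reflection of $S^2$ fixing $z$. This diffeomorphism exchanges the two ends, so $[f]\notin\Tw(M)$. We check that it acts trivially on $\Sph(M)$.

The ends of $\wt M$ are $\pm\infty$ and the points $p_n=(n+\frac14,z)$ and $q_n=(n-\frac14,z)$. The lift $\tilde f$ given by the same formula exchanges $+\infty$ with $-\infty$, and $p_n$ with $q_{-n}$. Let $S$ be a vertex of $\Sph(M)$.

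If $S$ separates, it bounds a ball in $\R/\Z\times S^2$ containing $p$ and $q$. A lift of $S$ then cuts off a set $\{p_a,q_b\}$, which $\tilde f$ carries to its translate by $-a-b$. If $S$ does not separate, its lifts are disjoint and separate $-\infty$ from $+\infty$. One side of a lift then has end set
\[\{+\infty\}\cup\{p_n:n\ge a\}\cup\{q_n:n\ge b\},\]
and $\tilde f$ carries this partition to its translate by $1-a-b$. In both cases $f(S)$ is isotopic to $S$, by Lemma~\ref{lem:ends} and Theorem~\ref{thm:laud}.

The proof of \cite[Lemma 4.6]{U} does not cover this graph, because the sphere chosen there bounds a once punctured ball.
\end{example}

\section{Sphere twists and the splitting}\label{sec:split}

Oriented $3$-manifolds are parallelizable, so we may fix a framing of $M$. The derivative of $f\in\Diff^+(M)$ is then a map $Df\colon M\to\mathrm{GL}_3^+(\R)$. Following \cite{BBP}, let $\tau(f)\in H$ be the induced homomorphism
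\[\pi_1(M)\to\pi_1(\mathrm{GL}_3^+(\R))=\Z/2.\]
It depends only on $[f]$. For every loop $\gamma$, the chain rule gives
\begin{equation}\label{eq:cocycle}
\tau(fg)(\gamma)=\tau(f)(g\gamma)+\tau(g)(\gamma).
\end{equation}

\begin{lemma}\label{lem:tau}
The map $\tau\colon\Map(M)\to H$ is continuous, and $\tau(f\,T(\alpha))=\tau(f)+\alpha$ for all $f\in\Map(M)$ and $\alpha\in H$.
\end{lemma}

\begin{proof}
Represent $T(\alpha)$ by twists in disjoint collars. Every loop is homotopic to one that meets these collars only by crossing along their axes of rotation. The twists fix such a loop pointwise, and their derivative along it makes one full turn for each crossing. So $\tau(T(\alpha))=\alpha$, and the formula follows from \eqref{eq:cocycle}.

For continuity, fix an embedded loop $\gamma$. By \eqref{eq:cocycle}, it suffices to show that $g\gamma$ is homotopic to $\gamma$ and $\tau(g)(\gamma)=0$ for all $g$ near the identity. Identify a tubular neighborhood $U$ of $\gamma$ with an open solid torus in $\R^3$, and choose $\varepsilon>0$ so that $U$ contains the $2\varepsilon$-neighborhood of $\gamma$. Suppose $g$ moves each point of the closed $\varepsilon$-neighborhood by less than $\varepsilon/2$. Then $g\gamma$ is homotopic to $\gamma$ in $U$. A change of framing on $U$ therefore contributes equally along $\gamma$ and $g\gamma$, so we may compute $\tau(g)(\gamma)$ in the Euclidean framing.

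Consider the maps
\[G_s\colon\gamma\times S^2\to\R^3\setminus\{0\},\qquad G_s(x,v)=\frac{g(x+sv)-g(x)}{s},\qquad 0<s\le\varepsilon.\]
They extend continuously to $G_0(x,v)=Dg_x(v)$, and $|G_\varepsilon(x,v)-v|<1$. So $G_0$ is homotopic to $(x,v)\mapsto v$. This would fail if $Dg|_\gamma$ were essential, by the classical fact that the essential loop in $\mathrm{SO}(3)$ stays essential among self-maps of $S^2$. (Otherwise the total spaces of the two $S^2$-bundles over $S^2$ would be homotopy equivalent, but their intersection forms differ.) Hence $\tau(g)(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
By Lemma~\ref{lem:T} and \eqref{eq:chain}, the map $T\colon H\to\Tw(M)$ is a continuous surjective homomorphism. By Lemma~\ref{lem:tau}, the restriction of $\tau$ is a continuous inverse. The theorem follows from the description of $H$ at the start of Section~\ref{sec:ses}.
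\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By \eqref{eq:cocycle}, the set $G=\tau^{-1}(0)$ is a subgroup of $\Map(M)$. By Lemma~\ref{lem:tau}, it meets each coset $f\Tw(M)$ in the single element $f\,T(\tau(f))$. So $\Psi|_G$ is a group isomorphism onto $\Map(\Gamma)$, and its inverse $\sigma$ satisfies
\[\sigma(\Psi(f))=f\,T(\tau(f)).\]
The right side is continuous in $f$, and $\Psi$ is a quotient map by Corollary~\ref{cor:open}. Hence $\sigma$ is continuous. The isomorphism
\[\Tw(M)\rtimes\Map(\Gamma)\to\Map(M),\qquad(t,\phi)\mapsto t\,\sigma(\phi),\]
is then continuous, and so is its inverse $f\mapsto\bigl(f\,\sigma(\Psi(f))^{-1},\Psi(f)\bigr)$.
\end{proof}

\end{document}
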